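\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbF}{\mathbb{F}}
\DeclareMathOperator{\sys}{sys}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{On hyperbolic covers of lattices of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a compact non-positively curved $2$-complex with residually finite fundamental group has finite covers whose fundamental group becomes hyperbolic after an arbitrarily sparse set of $2$-cells is deleted. In particular, torsion-free cocompact lattices of rank two over non-archimedean local fields are approximated by groups which satisfy the Baum--Connes conjecture with coefficients.
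\end{abstract}

\maketitle

\section{Introduction}
For a countable group $G$ and a separable $G$-$C^*$-algebra $A$ the Baum--Connes assembly map
\[\mu\colon K^G_*(\underline EG;A)\to K_*(A\rtimes_rG)\]
compares the equivariant $K$-homology of the classifying space for proper actions with the $K$-theory of the reduced crossed product. The Baum--Connes conjecture with coefficients predicts that it is bijective.

For subgroups of Lie groups much is known about injectivity. Kasparov \cite{Kasparov} proved it for discrete subgroups. Kasprowski \cite{Kas} proved split injectivity of the corresponding map in algebraic $K$-theory for subgroups of virtually connected Lie groups with a finite-dimensional model for $\underline EG$. Surjectivity is harder. For $A=\mathbb C$ it was recently shown for cocompact lattices in reductive groups over local fields by Ma, Tiwari and Yu \cite{MTY}. With arbitrary coefficients Lafforgue \cite{Laf12} proved it for hyperbolic groups. For cocompact lattices in $SL_3$ over a local field it is open, and strong property (T) obstructs the known methods, see Lafforgue \cite{Laf08,Laf10}.

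This last problem is the motivation for the present article, and we fall short of solving it. We do not prove the conjecture for any new subgroup of a Lie group. What we show is that over non-archimedean fields a lattice of rank two virtually becomes hyperbolic after an arbitrarily small proportion of its relations is dropped.

Throughout, $X$ is a two-dimensional piecewise Euclidean simplicial complex which is CAT(0), and $\Gamma$ is a group acting freely and cocompactly on $X$ by simplicial isometries. The \emph{systole} of a subgroup $\Gamma'\leq\Gamma$ is
\[\sys(\Gamma'):=\inf\{d(x,gx)\mid x\in X,\ 1\neq g\in\Gamma'\}.\]
A set of triangles is \emph{$R$-separated} if their barycenters have pairwise distance at least $R$. For a $\Gamma'$-invariant set $D$ of triangles let $X_D$ be the subcomplex obtained by deleting their interiors, and put
\[H(\Gamma',D):=\pi_1(\Gamma'\backslash X_D).\]
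This group surjects onto $\Gamma'$, and the kernel is normally generated by one element for each orbit in $D$.

\begin{thm}\label{thm:main}
For every $R>0$ there is an $s>0$ with the following property. For every subgroup $\Gamma'\leq\Gamma$ of finite index with $\sys(\Gamma')>s$ there is a $\Gamma'$-invariant $R$-separated set $D$ of triangles such that $H(\Gamma',D)$ is torsion-free and hyperbolic.

If $\Gamma$ is residually finite, then such subgroups $\Gamma'$ exist for every $s$.
\end{thm}

If we only ask for few deleted triangles, the dependence on the systole can be made explicit.

\begin{prop}\label{prop:density}
There is a constant $C'$, depending only on $X$, such that for every subgroup $\Gamma'\leq\Gamma$ of finite index there is a $\Gamma'$-invariant set $D$ which contains a proportion of at most $C'/\sys(\Gamma')$ of the orbits of triangles and for which $H(\Gamma',D)$ is torsion-free and hyperbolic.
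\end{prop}

Destroying flats by branching goes back to Gromov \cite{Gromov} and was used by Brady \cite{Brady} for products of graphs. The closest earlier work is that of Barr\'e and Pichot \cite{BP1,BP2}, who introduced the groups obtained by removing chambers from quotients of Bruhat--Tits buildings. They studied their property (T), and random models in which the typical group is \emph{not} hyperbolic. The point of Theorem~\ref{thm:main} is that an arbitrarily sparse set suffices to destroy all flats, although a thick building has uncountably many flats through each chamber. The reason is that a flat disc is determined by its boundary. Hence the number of flat discs is exponential in the radius, while the chance of missing a random set is exponentially small in the area.

For lattices we obtain the following.

\begin{cor}\label{cor:lattice}
Let $\Gamma$ be a torsion-free cocompact lattice in a simple algebraic group of rank two over a non-archimedean local field $F$, and let $X$ be the building. For every $R>0$ there are a subgroup $\Gamma'\leq\Gamma$ of finite index and an $R$-separated $\Gamma'$-invariant set $D$ of chambers, with $k$ orbits say, such that $H:=H(\Gamma',D)$ has the following properties.
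\begin{enumerate}
\item $H$ is hyperbolic and satisfies the Baum--Connes conjecture with coefficients.
\item For every separable $\Gamma'$-$C^*$-algebra $A$ there is a long exact sequence
\[\dots\to K_j(A\rtimes_rH)\to K_j^{\Gamma'}(X;A)\to K_j(A)^k\to K_{j-1}(A\rtimes_rH)\to\dots\]
\item If $\Gamma\leq PGL_3(F)$ and the residue field of $F$ has at least $7$ elements, then $H$ has property \textup{(T)}.
\end{enumerate}
\end{cor}

Theorem~\ref{thm:main} and Proposition~\ref{prop:density} are proved in Section~\ref{sec:proof} and the corollary in Section~\ref{sec:lattices}. In Section~\ref{sec:torsion} we record that a well-known group of Abels answers a question about torsion left open in \cite{Kas}.

\section{Flats}\label{sec:flats}
Since the action is free and cocompact, $X$ is locally finite and has finitely many isometry types of triangles. Let $a$ be an upper bound for their diameters and let $\alpha$ and $\beta$ be the smallest and the largest area. We write $b_\sigma$ for the barycenter of a triangle $\sigma$. Since $X$ is quasi-isometric to a finitely generated group, there is a constant $C_0$ such that every closed ball of radius $r$ meets at most $e^{C_0(r+1)}$ simplices.

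A \emph{flat} is an isometrically embedded Euclidean plane $P\subseteq X$. The intersection of $P$ with an open triangle is closed in that triangle, and it is open by invariance of domain. The $1$-skeleton of $X$ meets $P$ in a nowhere dense subset of $P$. Hence $P$ is tiled by triangles of $X$, and every edge in $P$ lies in exactly two of them.

\begin{lemma}\label{lem:hyp}
Let $\Gamma'\leq\Gamma$ have finite index and let $D$ be a $\Gamma'$-invariant set of triangles. Then $\Gamma'\backslash X_D$ is aspherical. If every flat in $X$ contains a triangle from $D$, then $H(\Gamma',D)$ is torsion-free and hyperbolic.
\end{lemma}
\begin{proof}
A piecewise Euclidean $2$-complex with finitely many shapes is non-positively curved if and only if no vertex link contains a cycle of length less than $2\pi$, see \cite[II.5.2 and II.5.6]{BH}. The links of $X_D$ are subgraphs of the links of $X$. So the universal cover $Y$ of $X_D$ is CAT(0). The group $H(\Gamma',D)$ acts freely and cocompactly on $Y$. This proves asphericity and torsion-freeness.

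By the flat plane theorem \cite[III.H.1.5]{BH}, a proper cocompact CAT(0) space is hyperbolic unless it contains a flat. Suppose that $P\subseteq Y$ is a flat and let $f\colon P\to X$ be the restriction of $Y\to X_D\subseteq X$. At each point $y\in P$ the directions in $P$ form a circle of length $2\pi$. This circle is mapped injectively, and preserving lengths, into the space of directions of $X$ at $f(y)$. The latter is a metric graph without cycles of length less than $2\pi$.

The circle is isometrically embedded in this graph. Otherwise some path meeting the circle only in its two endpoints would be shorter than both arcs between them, and together with the shorter arc it would form a cycle of length less than $2\pi$. In particular, opposite directions in $P$ have distance $\pi$ in $X$. Therefore $f$ maps straight lines to local geodesics, and these are geodesics since $X$ is CAT(0). So $f(P)$ is a flat in $X$. It lies in $X_D$, which contradicts the assumption on $D$.
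\end{proof}

\section{A bound on the number of flat discs}\label{sec:count}
Let $P$ be a flat, let $\sigma$ be a triangle in $P$ and let $n\geq1$. The set of all triangles in $P$ which meet the closed disc of radius $n$ around $b_\sigma$ is called a \emph{patch} of radius $n$ with center $\sigma$. It has at least $\pi n^2/\beta$ elements, and all of them lie within distance $n+a$ of $b_\sigma$.

\begin{lemma}\label{lem:count}
There is a constant $C$ such that for every triangle $\sigma$ and every $n\geq1$ there are at most $e^{Cn}$ patches of radius $n$ with center $\sigma$.
\end{lemma}
\begin{proof}
Let $E$ be such a patch, coming from a flat $P$, and let $S\subseteq P$ be the circle of radius $n$ around $b_\sigma$. The triangles of $P$ meeting $S$ lie in the $a$-neighborhood of $S$. This neighborhood has area at most $4\pi a\max(n,a)$, and each triangle has area at least $\alpha$. So the union $T$ of their edges is a graph with at most $C_1n$ edges, where $C_1$ is an integer depending only on $X$. The graph $T$ is connected, because $S$ is connected and two intersecting triangles share a vertex.

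Regard $E$ as a $2$-chain with coefficients in $\bbF_2$. An edge of $\partial E$ lies in one triangle $\tau\in E$ and in one triangle of $P$ which does not meet the disc. Then $\tau$ meets both the disc and its complement, so it meets $S$. Thus $\partial E$ is a set of edges of $T$.

We count the possibilities for $\partial E$. The graph $T$ contains a vertex within distance $n+a$ of $b_\sigma$, and there are at most $e^{C_0(n+a+1)}$ such vertices. Starting there, $T$ is traced out by a closed edge path which uses every edge twice. If $m$ bounds the vertex degrees in $X$, there are at most $(m+1)^{2C_1n}$ edge paths of length at most $2C_1n$ with a given initial vertex. Finally, $T$ has at most $2^{C_1n}$ sets of edges. Altogether there are at most $e^{Cn}$ possibilities for $\partial E$, for a suitable constant $C$.

Since $X$ is contractible and two-dimensional, the boundary map on $2$-chains is injective. Hence $E$ is determined by $\partial E$.
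\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1.1}}\label{sec:proof}
We use the Lov\'asz local lemma in the following form, see \cite[Corollary 5.1.2]{AS}. Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $\Delta$ of the others. If $ep(\Delta+1)\leq1$, then with positive probability none of the events occurs.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a triangle $\tau$ let $N(\tau)$ be the set of triangles $\tau'$ with $d(b_\tau,b_{\tau'})<R$. Let $M$ be an upper bound for the size of these sets. Put $\eta:=2^{-M}$ and $\ell:=2R+2a$. Choose $n\geq1$ so large that, with $\rho:=n+a+R$,
\begin{equation}\label{eq:lll}
e\cdot e^{-\eta n^2/\ell^2}\cdot e^{C_0(2\rho+1)}\cdot e^{Cn}\leq1.
\end{equation}
This is possible since only the negative exponent is quadratic in $n$. Let $s:=2\rho$, and let $\Gamma'$ have finite index and systole larger than $s$. Then distinct triangles whose barycenters lie in a common closed ball of radius $\rho$ belong to distinct $\Gamma'$-orbits.

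Mark every $\Gamma'$-orbit of triangles independently with probability $1/2$. Let $D$ be the set of all $\tau$ such that $\tau$ is the only marked triangle in $N(\tau)$. This set is $\Gamma'$-invariant and $R$-separated. Every triangle belongs to it with probability at least $\eta$.

Let $E$ be a patch of radius $n$ with center $\sigma$. The underlying disc contains at least $n^2/\ell^2$ points of a square grid of mesh $\ell$. For each of these points choose a triangle $\tau_i\in E$ containing it. The barycenters of the $\tau_i$ have pairwise distance at least $\ell-2a=2R$. This also holds in $X$, because flats are isometrically embedded. So the sets $N(\tau_i)$ are pairwise disjoint. The barycenters of their elements lie within distance $\rho$ of $b_\sigma$. Hence the events $\tau_i\in D$ depend on disjoint sets of orbits and are independent. It follows that
\[\mathbb P(E\cap D=\emptyset)\leq(1-\eta)^{n^2/\ell^2}\leq e^{-\eta n^2/\ell^2}.\]

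We apply the local lemma to the events $E\cap D=\emptyset$, one for each $\Gamma'$-orbit of pairs $(\sigma,E)$. There are finitely many of them. The event for $(\sigma,E)$ is determined by the marks on triangles with barycenter within distance $\rho$ of $b_\sigma$. So it is mutually independent of the events for all orbits which contain no pair $(\sigma',E')$ with $d(b_\sigma,b_{\sigma'})\leq2\rho$. By Lemma~\ref{lem:count} at most $e^{C_0(2\rho+1)}e^{Cn}$ orbits remain, including that of $(\sigma,E)$. By \eqref{eq:lll} there is a marking for which $D$ meets every patch of radius $n$. Every flat contains such a patch, and so Lemma~\ref{lem:hyp} applies.

It remains to prove the last statement. Since the action is proper and cocompact, the elements of $\Gamma$ which move some point by at most $s+1$ form finitely many conjugacy classes. If $\Gamma$ is residually finite, some normal subgroup of finite index avoids all the non-trivial ones. Its systole is larger than $s$.
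\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
We may assume that $\Gamma'$ is non-trivial. Put
\[n:=\sys(\Gamma')/4,\qquad \delta:=\frac{(C+1)\beta}{\pi n}.\]
If $n\leq\max(1,a)$ or $\delta\geq1$, we delete all triangles. The resulting group is free, and the bound holds for a suitable $C'$ because the systole is bounded in this case.

Otherwise the triangles of a patch of radius $n$ lie in distinct orbits, since $2(n+a)<\sys(\Gamma')$. Mark every orbit independently with probability $\delta$. A given patch of radius $n$ contains no marked triangle with probability at most
\[e^{-\delta\pi n^2/\beta}=e^{-(C+1)n}.\]
By Lemma~\ref{lem:count} a given triangle is the center of such a patch with probability at most $e^{-n}$.

Let $D$ consist of the marked triangles and of the centers of all patches of radius $n$ without a marked triangle. Then $D$ is $\Gamma'$-invariant and meets every flat. The expected proportion of orbits in $D$ is at most $\delta+e^{-n}\leq\delta+1/n$, so some marking achieves this bound. Now apply Lemma~\ref{lem:hyp}.
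\end{proof}

\section{Lattices}\label{sec:lattices}
For a finite connected graph $L$ let $\lambda_1(L)$ be the smallest positive eigenvalue of the normalized Laplacian. We need the following estimate; compare the computations in \cite{BP1}.

\begin{lemma}\label{lem:gap}
Let $L$ be the incidence graph of the projective plane over $\bbF_q$ and let $L'$ be obtained from $L$ by deleting one edge. If $q\geq7$, then $L'$ is connected and both $\lambda_1(L)$ and $\lambda_1(L')$ are larger than $1/2$.
\end{lemma}
\begin{proof}
The graph $L$ is $(q+1)$-regular and edge-transitive, and $\lambda_1(L)=1-\sqrt q/(q+1)$. For a real function $f$ on the vertices let $Q(f)$ be the sum of $(f(u)-f(v))^2$ over all edges $uv$ of $L$. Define $Q'(f)$ in the same way for $L'$.

By Foster's theorem the effective resistances across the edges of a connected graph add up to the number of vertices minus one. By edge-transitivity each of them is less than $2/(q+1)$ in $L$. Hence $(f(u)-f(v))^2\leq\frac2{q+1}Q(f)$ for every edge $uv$, and therefore
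\[Q'(f)\geq\frac{q-1}{q+1}\,Q(f).\]
In particular $L'$ is connected. The eigenvalue $\lambda_1$ is the infimum over non-constant $f$ of the quotient of this energy by $\min_{c\in\bbR}\sum_v\deg(v)(f(v)-c)^2$. Deleting an edge does not increase the denominator. So
\[\lambda_1(L')\geq\frac{q-1}{q+1}\Bigl(1-\frac{\sqrt q}{q+1}\Bigr).\]
The right-hand side increases with $q$ and exceeds $1/2$ for $q=7$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lattice}]
The building is a two-dimensional CAT(0) simplicial complex on which $\Gamma$ acts freely and cocompactly. The group $\Gamma$ is finitely generated and linear, hence residually finite. We may assume $R>2a$, so that no two triangles of an $R$-separated set share a vertex. Choose $\Gamma'$ and $D$ by Theorem~\ref{thm:main}. Then (1) follows from Lafforgue's theorem \cite{Laf12} that hyperbolic groups satisfy the Baum--Connes conjecture with coefficients.

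For (2) let $H$ act on $A$ through $\Gamma'$, and let $Y$ be the universal cover of $X_D$. By Lemma~\ref{lem:hyp} it is a model for $\underline EH$. So (1) gives
\[K_*(A\rtimes_rH)\cong K_*^H(Y;A)\cong K_*^{\Gamma'}(X_D;A).\]
The second isomorphism holds because both groups are the $K$-homology of the finite complex $H\backslash Y=\Gamma'\backslash X_D$ with coefficients in the same flat bundle with fiber $A$. The complex $X$ arises from $X_D$ by attaching $k$ free orbits of $2$-cells. Hence
\[K_j^{\Gamma'}(X,X_D;A)\cong K_{j-2}(A)^k\cong K_j(A)^k,\]
and the sequence in (2) is the long exact sequence of this pair.

For (3) recall the spectral criterion of \.Zuk \cite{Zuk} and Ballmann--\'Swi\k{a}tkowski \cite{BS}. A group acting properly and cocompactly on a contractible simplicial $2$-complex has property (T) if all vertex links are connected and satisfy $\lambda_1>1/2$. Every vertex link of $Y$ is one of the two graphs in Lemma~\ref{lem:gap}.
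\end{proof}

\begin{rem}
The corollary does not give surjectivity of the assembly map for $\Gamma'$. The surjection $H\to\Gamma'$ induces a map of reduced group $C^*$-algebras only if its kernel is amenable. This is not the case here, since an infinite normal subgroup of a non-elementary hyperbolic group contains a non-abelian free group. The method is also confined to rank two. In a building of higher dimension, deleting the interiors of chambers does not change the fundamental group.
\end{rem}

\section{Torsion in subgroups of Lie groups}\label{sec:torsion}
The remark at the end of \cite[Section~3]{Kas} leaves open whether the finitely generated subgroups considered there always have a bound on the order of their finite subgroups. They do not. The group below is due to Abels \cite{Abels}, and we only observe that it lies in a connected Lie group.

\begin{prop}
There is a finitely presented subgroup $G$ of a connected solvable Lie group which admits a finite-dimensional model for $\underline EG$ and contains finite cyclic subgroups of unbounded order.
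\end{prop}
\begin{proof}
Let $S$ be the group of real upper triangular $4\times4$ matrices with diagonal $(1,x,y,1)$, where $x,y>0$. The matrices which differ from the identity only in the upper right corner form a central subgroup isomorphic to $\bbR$. Let $Z$ be the copy of $\bbZ$ in it. Then $S/Z$ is a connected solvable Lie group.

Fix a prime $p$. Let $B\leq S$ consist of the matrices with entries in $\bbZ[1/p]$ and $x,y\in p^{\bbZ}$. By \cite{Abels} this group is finitely presented, and hence so is $G:=B/Z\leq S/Z$. The center of $G$ contains $\bbZ[1/p]/\bbZ$, which has cyclic subgroups of order $p^n$ for every $n$.

The group $B$ has a subnormal series with two factors $\bbZ$ and six factors $\bbZ[1/p]$. So every finitely generated abelian subgroup of $G$ has rank at most $8$. By \cite[Proposition~1.3]{Kas}, such a bound implies that a finitely generated subgroup of a virtually connected Lie group has a finite-dimensional model for $\underline EG$.
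\end{proof}

\end{document}
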